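\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{On the Tur\'an number of the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For some $\varepsilon>0$, we construct simplicial complexes with $n$ vertices and $\Omega(n^{26/7+\varepsilon})$ tetrahedra in which no subcomplex is a closed $3$-manifold. This disproves the conjecture of Newman and Pavelka that the Tur\'an number of the $3$-sphere is $O(n^{26/7})$, as well as their conjecture on the universal exponent for homeomorphs. In contrast with dimension $2$, the exponent given by the binomial random complex is therefore not the true one.

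The proof makes no assumption on the number of triangulated spheres. It also shows that the connected sum of two octahedra does not have Sidorenko's property.
\end{abstract}

\section{Introduction and main results}

How many $d$-dimensional faces can a simplicial complex on $n$ vertices have if none of its subcomplexes is homeomorphic to a given $d$-complex $X$? The maximum is the \emph{Tur\'an number} $\ex(n,X)$. For the circle it is $n-1$, and in 1973 Brown, Erd\H{o}s and S\'os~\cite{BES} showed that $\ex(n,S^2)=\Theta(n^{5/2})$. The general problem belongs to Linial's programme of high-dimensional combinatorics. The order $n^{5/2}$ is now known for every closed surface~\cite{KPTZ,Sankar}, and the $2$-complexes for which it is a lower bound were recently characterized~\cite{FS}. In dimension $d\geq 3$, the exponent is unknown even for the sphere.

One reason to study spheres is the search for a bound valid for all $X$. Let $\lambda_d$ be the supremum of the numbers $\lambda$ such that $\ex(n,X)=O_X(n^{d+1-\lambda})$ for every finite $d$-complex $X$. After the case $d=2$ was treated in~\cite{KLNS}, Long, Narayanan and Yap~\cite{LNY} proved that $\lambda_d>0$ for all $d$, and suggested that its value may be the one attached to $S^d$.

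Newman and Pavelka~\cite{NP} proved that $\ex(n,S^d)=O(n^{d+1-2^{1-d}})$. By deleting a few faces from a binomial random complex, they also obtained the lower bound
\begin{equation}\label{eq:NP}
\ex(n,S^d)=\Omega\big(n^{d+1-(d+1)/(2^{d+1}-2)}\big),
\end{equation}
assuming a positive answer to Gromov's question~\cite{Gromov} of whether the number of triangulated $d$-spheres is exponential in the number of facets. For $d=3$ the two exponents are $15/4$ and $26/7$. As far as we know, no larger lower bound was available, conditionally or not. They conjectured that~\eqref{eq:NP} is sharp, and moreover that $\lambda_d\geq (d+1)/(2^{d+1}-2)$. We show that both conjectures fail for $d=3$.

\subsection{Main results}

Complexes are finite and simplicial, and closed manifolds are nonempty but need not be orientable.

\begin{thm}[Main result]\label{thm:main}
There exist $\varepsilon,c>0$ such that, for every $n\geq 4$, some $3$-dimensional complex with $n$ vertices and at least $c\,n^{26/7+\varepsilon}$ tetrahedra has no subcomplex homeomorphic to a closed $3$-manifold.
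\end{thm}

\begin{cor}
We have $\ex(n,S^3)=\Omega(n^{26/7+\varepsilon})$ and $\lambda_3<2/7$.
\end{cor}

Our $\varepsilon$ is very small and we have not tried to optimize it. We do not determine the exponent of $S^3$, which may well be $15/4$, and we leave the conjectures open for $d\geq 4$.

\subsection{Additional results, related work and comments}

The value $2/7$ comes from the lower bound theorem for balanced spheres~\cite{GKN}, and the following example shows what has to be overcome. Take $m\geq2$ copies of an octahedron minus a face, glue them along their boundary, arrange them cyclically, and cone over each pair of consecutive discs. This gives a $3$-sphere with $4m+3$ vertices and $14m$ tetrahedra. Apart from three vertices, every link is an octahedron or a \emph{double octahedron}, the connected sum of two octahedra.

Our complex is $4$-partite, and the links of the vertices in one part are chosen independently so that octahedra never occur and double octahedra are rare. For the first property we use the box-free hypergraph recently found by Menezes~\cite{Menezes}. This hypergraph is not random, and most of our work goes into showing that it does not contain too many other spheres. Throughout, $C$ is an absolute constant whose value may change from line to line, and $x^+=\max(x,0)$.

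\begin{thm}\label{thm:planar}
Let $n=q^4$, with $q$ a power of $2$. The tripartite hypergraph $B$ of Section~\ref{sec:B} has $n$ vertices in each part, $(1-o(1))n^{11/4}$ triples, and no octahedron. Every coloured sphere with $v$ vertices and $f$ faces has at most
$$C^f\, n^{\,v-\frac f4+\frac{5}{216}(f-14)^+}$$
embeddings in $B$.
\end{thm}

For the second property we show that the double octahedron violates Sidorenko's inequality (Proposition~\ref{prop:weight}). The idea of amplifying such a violation by tensor powers in order to beat a deletion bound is due to Conlon, Lee and Sidorenko~\cite{CLS}; see also~\cite{CLV} for violations obtained by perturbation.

Finally, we replace the assumption on Gromov's question by a direct count of manifolds. We adapt a technique of Chapuy and Perarnau~\cite{CP}, in which planar pieces are assembled along a plane forest and a polynomial factor is paid only for a controlled number of connections. The parameter that counts these connections here is close to the discrete Morse numbers used for enumeration by Benedetti~\cite{Benedetti}.

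\section{Coloured spheres, a hypergraph and a weight}

\subsection{Definitions}

\begin{definition}
A \emph{coloured sphere} is a simplicial triangulation of $S^2$ whose vertices are properly coloured with $Y,Z,W$. An \emph{embedding} of it in a hypergraph $B\subseteq Y\times Z\times W$ is an injective colour-preserving map on vertices that sends faces to triples of $B$.
\end{definition}

A coloured sphere with $f$ faces has $f/2+2$ vertices, and each degree $d_u$ is even and at least $4$. It is \emph{$4$-connected} if every $3$-cycle bounds a face. A \emph{bipyramid} is the join of an even cycle, its equator, with two poles.

\begin{rem}\label{rem:small}
The coloured spheres with $f\leq 14$ are the octahedron ($f=8$), the hexagonal bipyramid ($f=12$) and the double octahedron ($f=14$). Indeed, if some colour occurs only twice, the sphere is a bipyramid. Otherwise each colour occurs three times. Two colours then induce a $2$-connected bipartite graph with $6$ vertices and $7$ edges, which must consist of three paths of lengths $1,3,3$ with common ends.
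\end{rem}

\subsection{A box-free hypergraph}\label{sec:B}

Let $q$ be a power of $2$ and $K=\F_{q^3}$, with trace $\Tr$ and norm $\Nm$ over $\F_q$. The map $Q(t)=t^{q+q^2}$ is a multiplicative bijection of $K$, and $tQ(t)=\Nm(t)$. Let $Y,Z,W$ be three copies of $K\times\F_q$, with elements written $y=(y_0,y_1)$ and so on. A pair or triple is \emph{generic} if its $K$-coordinates are distinct.

\begin{definition}
The hypergraph $B$ consists of the generic triples $(y,z,w)\in Y\times Z\times W$ such that
\begin{equation}\label{eq:B}
y_1+z_1+w_1=\Tr\big((y_0+z_0)t\big),\qquad\text{where } Q(t)=z_0+w_0 .
\end{equation}
\end{definition}

This is the hypergraph of~\cite{Menezes}, after a change of coordinates and the removal of the non-generic triples. It has $(1-o(1))q^{11}$ triples. An \emph{apex} of a bipartite graph on two of the parts is a vertex of the third part that forms a triple of $B$ with each of its edges.

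\begin{lemma}\label{lem:apex}
A path with $j\leq 2$ edges has at most $10q^{4-j}$ apexes. The same holds for $j=3$ if the apexes lie in $Z$ or in $W$. A $4$-cycle has at most one apex.
\end{lemma}

The last assertion, due to Menezes, says that $B$ contains no octahedron. The lemma is proved in Section~\ref{sec:remaining}.

\begin{rem}\label{rem:orbit}
Take $\theta\in K^*$, $g\in K$ and $c_Y,c_Z,c_W\in\F_q$ with sum zero. The map that acts on the part $I$ by $(u_0,u_1)\mapsto(Q(\theta)u_0+g,\Nm(\theta)u_1+c_I)$ is an automorphism of $B$. These maps form a group that acts simply transitively on the generic pairs of any two given parts. So the orbit of a generic triple has at least $q^8/2$ elements, and within the orbit two vertices of a triple determine the third.
\end{rem}

\subsection{A weight that penalizes the double octahedron}

Let $\Omega$ be a finite set and $\kappa:\Omega^3\to[0,\infty)$. Give the edges of a coloured sphere $S$ independent uniform marks in $\Omega$. For a face $F$, let $\kappa(F)$ be the value of $\kappa$ on the marks of its edges, taken in the order $YZ,ZW,WY$. We set
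$$\tau(S)=\mathbf{E}\prod_{F}\kappa(F).$$

\begin{prop}\label{prop:weight}
One can choose $\Omega$ and $\kappa$ so that $\kappa$ has mean $1$ and the double octahedron $S$ satisfies $\tau(S)<1$.
\end{prop}

This is also proved in Section~\ref{sec:remaining}.

\section{Counting spheres}

In this section we prove Theorem~\ref{thm:planar}. Cutting a sphere along its separating triangles produces pieces in which some faces carry no constraint, so we need a more general notion than embeddings.

\begin{definition}
A \emph{pattern} is a $4$-connected coloured sphere in which some faces are declared \emph{active}. It may have a \emph{root}, which is an inactive face whose vertices carry prescribed labels forming a generic triple. The other inactive faces are \emph{holes}. A \emph{labelling} is a colour-preserving map to the vertices of $B$ that extends the prescribed labels, sends active faces to triples of $B$, and is injective on the vertices of the active faces.
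\end{definition}

We write $f$, $A$ and $b$ for the numbers of faces, active faces and holes, and $a_u$ for the number of active faces at $u$. We set $\varrho=1$ if there is a root and $\varrho=0$ otherwise. A pattern with $v$ vertices has \emph{loss at most $L$} if it has at most
$$C^f q^{\,4(v-3\varrho)-A+L}$$
labellings. Loss $0$ is what one would expect if $B$ were random.

\subsection{Main lemmas}

\begin{lemma}\label{lem:path}
Let $p_0\dots p_k$, with $k\geq2$, be a path in the link of a vertex $u$, and suppose that $a$ of the faces $up_ip_{i+1}$ are active. Fix the labels of $p_0$ and $p_k$, and $j\in\{1,2\}$ distinct labels for $u$. At most $C^kq^{4(k-1)-ja}$ choices of labels for $p_1,\dots,p_{k-1}$ extend to a labelling with each of the $j$ labels of $u$.
\end{lemma}

\begin{proof}
Label the vertices one by one, working inwards from both ends, and towards an inactive face if there is one. Each active face is charged to its last labelled vertex. A vertex charged once is an apex of a path with $j$ edges. If all faces are active, the last vertex is charged twice, and it is an apex of a path with two edges ($j=1$) or of a $4$-cycle ($j=2$). Apply Lemma~\ref{lem:apex}.
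\end{proof}

The next two lemmas sweep a path across the sphere and bound the entropy $H$ of a uniform random labelling twice, once in each direction. Entropies are in base $q$, and we identify a vertex with its label. We omit additive terms of total size $O(f/\log q)$, which account for the factor $C^f$.

\begin{lemma}\label{lem:first}
Every pattern has loss at most $A/6$.
\end{lemma}

\begin{proof}
We will not use that the root is generic. We may therefore assume that there is a root, by summing over the labels of one face if necessary (at most $q^{11}$ choices if it is active, and $q^{12}$ otherwise).

Let $r,r',r''$ be the root vertices and let $rr's$ be the other face on $rr'$. Put $\sigma_r=1$ if this face is active and $\sigma_r=0$ otherwise. Deleting the vertices of the colour of $r$ leaves a $2$-connected plane graph, whose faces are bounded by their links. A bipolar orientation of this graph~\cite{RT} gives a sequence of paths from $r'$ to $r''$ that starts with the edge $r'r''$ and ends with the rest of $\lk r$. Each step replaces an \emph{old} arc of the link of a deleted vertex $u\neq r$ by the complementary \emph{new} arc. Each such $u$ is used once, and each vertex of the graph other than $r',r''$ enters the path once. The chain rule, applied in both directions, gives
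$$2H\leq H(\lk r)+\sum_u h_u,\qquad h_u=H(u,\text{new arc}\mid\text{old arc})+H(u,\text{old arc}\mid\text{new arc}).$$
By Lemma~\ref{lem:path}, $H(\lk r)\leq 4(d_r-2)-a_r$. Let $p,p'$ be the ends of the two arcs, and let $u'$ be a copy of the label of $u$, conditionally independent given $\lk u$. Then
$$h_u\leq H(\lk u\mid p,p')+2H(u\mid \lk u)=H(\lk u,u,u'\mid p,p').$$

We bound the last entropy by counting possible values. If $s$ enters the path at this step, we label it first, in at most $q^{4-\sigma_r}$ ways. The two or three labelled vertices cut $\lk u$ into arcs, and the arcs of length one form a path with at most two edges. We use this path to choose $u$ and $u'$ by Lemma~\ref{lem:apex}, and we label the other arcs by Lemma~\ref{lem:path}. The cases $u\neq u'$ and $u=u'$ give the exponents $4d_u-2a_u$ and $4d_u-4-a_u$. Hence $h_u\leq 4d_u-2a_u+(a_u-4)^+$, with a saving of $\sigma_r$ at the step where $s$ enters. As each face has one vertex of the colour of $r$, and $4(f-2)=8(v-3)$, we get
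$$2H\leq 8(v-3)-2A+a_r-\sigma_r+\sum_u(a_u-4)^+ .$$

Now average over the three cyclic shifts of $(r,r',r'')$. Let $\sigma=\sigma_r+\sigma_{r'}+\sigma_{r''}$, and let $U$ consist of the root vertices and the vertices with $a_u\geq5$. The loss is at most one sixth of
\begin{equation}\label{eq:first}
\sum_{u\in U}a_u-4(|U|-3)-\sigma .
\end{equation}
Suppose that $U$ spans $e$ edges and $f_3$ faces. Then $2e-f_3\leq 4|U|-7$. This is clear if $e=3$. Otherwise the plane graph induced by $U$ has at least $e-|U|+2$ regions, and by $4$-connectivity at most $f_3$ of them have boundary length less than $4$, so $2e\geq4(e-|U|+2)-f_3$.

The sum of $(|F\cap U|-1)^+$ over all faces $F$ equals $2e-f_3$. The root contributes $2$ to this sum, and the $3-\sigma$ inactive faces adjacent to it contribute at least $1$ each. Therefore $\sum_{u\in U}a_u-A\leq 4|U|-12+\sigma$, and~\eqref{eq:first} is at most $A$.
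\end{proof}

This bound is too weak when most degrees are $6$. The next one charges only the vertices of larger degree. Let $\bar a_u$ be the number of faces at $u$ that are active or equal to the root, and put
$$\psi(u)=\min(d_u-6,\ \bar a_u-4)^+,\qquad \Psi=\sum_u\psi(u).$$

\begin{lemma}\label{lem:second}
If some non-root vertex $o$ of degree $4$ lies in no active face, then the loss is at most $\Psi/4+3\varrho/2$.
\end{lemma}

\begin{proof}
A \emph{fan} of size $k\geq 2$ consists of a centre $u$ and a path $p_0\dots p_k$ in its link, called the rim. A \emph{fan move} replaces the subpath $p_0up_k$ by the rim, or the rim by $p_0up_k$.

\smallskip
{\it Step 1: two sweeps by fan moves.}
A plane graph with a quadrilateral outer face, triangular inner faces, an inner vertex and no separating triangle has a rectangular dual~\cite{KH}. This is a tiling of a rectangle, with no four tiles at a point, in which the tiles represent the inner vertices, the four sides represent the outer vertices, and the contacts represent the edges. Take such a tiling for the pattern minus $o$.

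A horizontal line determines a path from the left vertex to the right vertex. As the line rises, this path changes at each maximal horizontal segment; we treat segments of equal height one at a time. The first path passes through the bottom vertex and the last one through the top vertex. At a segment, a subpath $p\,l_1\dots l_i\,p'$ is replaced by $p\,u_1\dots u_j\,p'$, where $i,j\geq1$. The faces in between form a \emph{strip}: a triangulated polygon in which every diagonal joins some $l_\alpha$ to some $u_\beta$.

A strip can be swept by fan moves with distinct centres, all different from $p,p'$. If $i=1$ or $j=1$, it is a single fan. Otherwise one of $l_1,u_1$ meets $g\geq2$ diagonals, and by symmetry we may assume that it is $l_1$. Cut along $l_1u_g$. The right part is a strip with ends $l_1,p'$, which we sweep by induction. The left part is a fan of size $g$ centred at $l_1$, which we sweep next.

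Vertical lines give a second sweep. Over the two sweeps, an outer vertex is the centre of at most one fan, of size at most $d_u-2$. A tile $u$ with $n_1,\dots,n_4\geq1$ neighbours along its four sides is the centre of at most four fans, of sizes at most $n_i+1$, and these can overlap only in the four faces at its corners. Write $\bar a(\Phi)$ for the number of active or root faces in a fan $\Phi$. If exactly $j\geq1$ fans centred at the tile $u$ have $\bar a(\Phi)>4$, then their total excess over $4$ is at most $d_u-4-2j$. It is also at most $\bar a_u-4$ if $j=1$, and at most $\bar a_u-3j$ if $j\geq2$. So, summing over both sweeps,
\begin{equation}\label{eq:psi}
\sum_\Phi(\bar a(\Phi)-4)^+\leq\Psi .
\end{equation}

\smallskip
{\it Step 2: entropy.}
If there is a root, we let its labels range over their orbit $\cO$ from Remark~\ref{rem:orbit}. This multiplies the number of labellings by $|\cO|\geq q^8/2$. Fix one sweep. The vertex $o$ and the first path have entropy at most $16$, and so do $o$ and the last path. Hence
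$$2H\leq 32+\sum_\Phi h_\Phi,\qquad h_\Phi=H(u\mid\text{rim})+H(\text{rim}\mid u,p_0,p_k).$$

Let $\Phi$ have size $k$ and $a$ active faces. If $u'$ is a conditionally independent copy of $u$ given the rim, then $h_\Phi=H(\text{rim},u'\mid u,p_0,p_k)$. Separating the cases $u'\neq u$ and $u'=u$, Lemma~\ref{lem:path} gives
$$h_\Phi\leq 4k-2a+(a-4)^+ .$$

If $\Phi$ contains the root, we can do better. The rim now determines $u$. Given $u,p_0,p_k$, we label the rim starting from the end closest to the root. The vertex reached by crossing the root is determined, and Lemma~\ref{lem:path} applies to the remaining path unless it is a single edge. In that case we ignore at most one constraint, and we have $k\leq3$ and $a\leq2$. Thus $h_\Phi\leq4(k-2)-a$, up to an extra $1$ when $a\leq 2$. In all cases
$$h_\Phi\leq 4k-2a-5+(\bar a(\Phi)-4)^+ .$$

The sizes of the fans add up to $f-4$, and $32+4(f-4)=8v$. Averaging the two sweeps and using~\eqref{eq:psi}, we obtain $H\leq 4v-A-5\varrho/2+\Psi/4$. It remains to subtract $8\varrho$ for the orbit.
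\end{proof}

A \emph{ladder} of length $k$ is a path $u_1\dots u_k$ of non-root vertices of degree $4$ such that $\lk u_i$ is the cycle $p\,u_{i-1}\,p'\,u_{i+1}$, for two \emph{poles} $p,p'$ and two vertices $u_0,u_{k+1}$ outside the path. It meets $2k+2$ faces, and to \emph{clear} it is to make them all inactive. It is \emph{blocked} if $k\leq2$ and at least $k$ of these faces are holes.

\begin{lemma}\label{lem:ladder}
Suppose that a pattern has loss at most $L$ after a ladder is cleared. Then the original pattern has loss at most $L+1$. It has loss at most $L$ if the ladder is not blocked, or if the ladder has length $2$, has its poles in $Y$ and meets at most two holes. The additional constant factor is at most $C^k$.
\end{lemma}

\begin{proof}
Fix the labels outside the ladder. After clearing they extend in $q^{4k}$ ways. To get loss $L$, it suffices to show that before clearing they extend in at most $C^kq^{4k-a}$ ways, where $a$ is the number of active faces meeting the ladder.

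Let $k\leq2$. The bound holds as soon as Lemma~\ref{lem:apex} applies to the active faces around one vertex of the ladder. Indeed, we label that vertex last, and the other one is then constrained by at most two consecutive faces. Lemma~\ref{lem:apex} applies to a vertex of colour $Y$ that meets no hole, and to a vertex of another colour unless it meets exactly two holes, in opposite positions. This covers the unblocked ladders. It also covers the last case of the statement, since two adjacent vertices that both meet two opposite holes meet at least three holes in total. In any other case we can make Lemma~\ref{lem:apex} applicable by ignoring one active face, which costs a factor $q$.

Let $k\geq3$, and let $a_i\leq 2$ be the number of active faces containing $u_iu_{i+1}$. For a label $x$ of $u_2$, let $g(x)$ count the labels of $u_1$ that respect the active faces at $u_1$. Choosing two labels for $u_1$, distinct or equal, and then $x$, Lemma~\ref{lem:apex} gives
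$$\sum_x g(x)^2\leq C\big(q^{2(4-a_0)+4-2a_1}+q^{8-a_0-a_1}\big)\leq Cq^{12-2a_0-2a_1}.$$
The same holds at the other end. For $2\leq i\leq k-2$, the $0/1$ matrix of compatible labels for $u_i,u_{i+1}$ has row and column sums at most $10q^{4-a_i}$, and this bounds its operator norm. By the Cauchy--Schwarz inequality there are at most $C^kq^{4k-\sum a_i}$ extensions.
\end{proof}

\subsection{Separating triangles and proof of Theorem~\ref{thm:planar}}

We first combine the three bounds.

\begin{lemma}\label{lem:pattern}
A rooted pattern has loss at most $\frac5{54}(f+3b-5)$. A rooted bipyramid has loss at most $1$, and at most $0$ if $b\leq2$. An unrooted pattern that is not a bipyramid has loss at most $\frac5{54}(f+3b-14)$.
\end{lemma}

\begin{proof}
In a rooted bipyramid, the non-root vertices of the equator form a ladder. Its length is at least $4$, except in the octahedron, where it is $2$ and we may take the poles in $Y$. Once it is cleared, the non-root pole lies in at most one active face, so the loss is at most $0$. The second assertion now follows from Lemma~\ref{lem:ladder}. It implies the first one for bipyramids, since $f+3b-5\geq12$ when $b\geq3$.

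Now suppose that the pattern is not a bipyramid. No face has three vertices of degree $4$, since the three adjacent faces would close up into an octahedron. So two neighbours of degree $4$ of a vertex of degree $4$ are opposite in its link. A cycle of such vertices would give a bipyramid. Therefore the components induced by the non-root vertices of degree $4$ are ladders, and no face meets two of them. Moreover, a pole of a ladder of length $k$ has degree at least $k+3$: otherwise $u_0$ and $u_{k+1}$ are equal or adjacent, and $4$-connectivity again gives a bipyramid.

Clear all unblocked ladders. Below, $A$ and $\Psi$ refer to the resulting pattern, while $b$ still counts the original holes. Let $\beta=1$ if all ladders are blocked and $\beta=0$ otherwise. When $\beta=1$, we clear one ladder at a cost of $1$ in order to apply Lemma~\ref{lem:second}; this does not increase $\Psi$. Taking Lemmas~\ref{lem:first} and~\ref{lem:second} with weights $5/9$ and $4/9$, the original pattern has loss at most $L$, where
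\begin{equation}\label{eq:mix}
54L=5A+6\Psi+36\varrho+24\beta .
\end{equation}

Set $\pi=2k+2$ for an unblocked ladder of length $k$, and $\pi=4k$ for a blocked one. The number $f+3b-\varrho-A$ equals $4b$ plus the number of faces made inactive, so
$$A\leq f+3b-\varrho-\sum\pi ,$$
where sums are over ladders.

By Euler's formula, $\sum_u(d_u-6)^+=2n_4-12$, where $n_4\leq2\varrho+\sum k$ is the number of vertices of degree $4$. Suppose that $u$ is a pole of ladders of lengths $k_1,\dots,k_j\geq4$, with $j\geq1$. These have been cleared, so $\bar a_u\leq d_u-\sum(k_i+1)$. Also $d_u-6\geq\sum(k_i-3)$, because $d_u\geq k_1+3$ and $d_u\geq\sum(k_i+1)$. Hence $\psi(u)\leq d_u-6-\sum(k_i-3)$. As each ladder has two poles,
$$0\leq\Psi\leq 4\varrho-12+2\sum\min(k,3).$$
In particular $\sum\min(k,3)\geq4$, so there are at least two ladders. Substituting in~\eqref{eq:mix},
$$54L\leq5(f+3b)-72+55\varrho+24\beta-\sum\big(5\pi-12\min(k,3)\big).$$
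Each term of the last sum is at least $4$, and it equals $8k$ for a blocked ladder. So the sum is at least $8+24\beta$, and $54L\leq5(f+3b)-80+55\varrho$. This gives the first and third assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Only the bound on embeddings remains. Cut the sphere along all its separating triangles. This gives $m$ pieces arranged in a tree, which are $4$-connected coloured spheres with $f_i\geq8$ faces, and $\sum f_i=f+2(m-1)$. Declare the original faces active. An embedding sends each separating triangle to a generic triple, since each of its edges lies in a face. We label the pieces along the tree, rooting each new piece at the triangle by which it is attached. The number of embeddings is then at most $C^fq^{4v-f+L}$, where $L$ is the sum of the losses. Since $n=q^4$, we need $L\leq\frac5{54}(f-14)^+$.

If some piece is not a bipyramid, we start with it and leave it unrooted. There are $m-1$ holes in total, so Lemma~\ref{lem:pattern} gives
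$$\tfrac{54}{5}L\leq\sum f_i+3(m-1)-5(m-1)-14=f-14 .$$

Suppose that all pieces are bipyramids. If $m=1$, we label one face and use it as the root, which gives $L=0$. If $m\geq2$, we start by labelling a separating triangle. All pieces are then rooted and there are $m-2$ holes, so $L\leq(m-2)/3$. This is enough because $f\geq6m+2$.
\end{proof}

\section{Counting manifolds}

Let $X,Y,Z,W$ be four disjoint sets of size $n$, which we call colours. In this section and the next, a \emph{manifold} is a triangulated connected closed $3$-manifold whose tetrahedra belong to $X\times Y\times Z\times W$. Its vertex links are triangulated $2$-spheres. If it has $N$ tetrahedra and $V$ vertices, then it has $N+V$ edges, as its Euler characteristic is zero. For a vertex $x\in X$ of a manifold $M$, let $f_x$ be the number of faces of $\lk x$, so that $\sum_x f_x=N$. Define
$$\omega(f)=\frac{21f}{80}+\frac{13}{40}-\frac{\mathbf 1_{f=12}}{20},\qquad \omega(M)=\sum_x\omega(f_x).$$

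\begin{prop}\label{prop:count}
At most $C^Nn^{w+63/20}$ manifolds $M$ have $N$ tetrahedra and $\omega(M)=w$.
\end{prop}

A set of edges \emph{generates} $M$ if all edges can be obtained from it by repeatedly adding the third edge of a triangle of $M$ whose other two edges are present. Let $T=T(M)$ be one plus the least size of a generating set. A generating set is connected and spanning, so $T\geq V$.

\begin{lemma}\label{lem:encode}
The number of manifolds with given $N$, $V$ and $T$ is at most $C^Nn^VN^{T-V}$.
\end{lemma}

\begin{proof}
Each tetrahedron appears as a face in four vertex links. To recover $M$, it suffices to know the $V$ links as abstract coloured triangulations, the vertex to which each belongs, and which of their $4N$ faces represent the same tetrahedron.

Call an edge $uv$ \emph{matched} if, for one tetrahedron containing it, we know the corresponding faces of $\lk u$ and $\lk v$. Turning around $uv$ in both links, guided by the colours, we then know this for all tetrahedra containing $uv$. If $uvw$ is a triangle and $uv,uw$ are matched, then so is $vw$, by considering a tetrahedron containing $uvw$. It is therefore enough to match the edges of a generating set.

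Choose a rooted spanning tree in a least generating set, and one tetrahedron on each generating edge. Root the link of each vertex at the face chosen for the edge to its parent, and the link of the root anywhere. List the links in breadth-first order. There are at most $C^N$ such lists by Tutte's enumeration~\cite{Tutte}, and at most $C^Nn^V$ choices for the vertices. For each generating edge, mark the chosen face and the colour of the other end in the link of one end, using the parent for a tree edge, and record whether it is a tree edge. This costs $C^N$, and it matches the tree edges if children are listed in a fixed order of their marks. For each of the other $T-V$ marks, specify the corresponding face among the $4N$ faces.
\end{proof}

\begin{lemma}\label{lem:T}
Every manifold satisfies $T\leq\omega(M)+\frac{63}{20}$ and $T\leq 1+\frac{N}{10}+\frac{7V}{10}$.
\end{lemma}

\begin{proof}
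Fix a colour $I$. Order its $V_I$ vertices $u_1,u_2,\dots$ so that each link after the first shares a triangle with an earlier one. Let $O_i$ be the spanning subgraph of $\lk u_i$ formed by the edges that occur in earlier links. Suppose that it has $v_i$ vertices, $e_i$ edges and $k_i$ components. Choosing one edge from $u_i$ to each component of $O_i$, for every $i$, gives a generating set. Thus $T\leq1+\sum k_i$.

Put $g_i=3(v_i-k_i)-3-e_i$, so that $\lk u_i$ has $3k_i-3+g_i$ new edges. We have $g_1=-3$. For $i>1$ the plane graph $O_i$ contains a triangle, and Euler's formula gives
\begin{equation}\label{eq:g}
g_i\geq\sum_F(\ell_F-3)\geq0 .
\end{equation}
Here $F$ ranges over the faces of those components that have at least three vertices, each drawn on its own, and $\ell_F$ is the length of $F$. The new edges add up to the number of edges that avoid the colour $I$, which is $N+V-\sum v_i=N/2+V-2V_I$. With $G_I=\sum_{i>1}g_i$, we obtain
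\begin{equation}\label{eq:sweep}
3T\leq N/2+V+V_I+6-G_I .
\end{equation}

Let $h$ be the number of vertices $x\in X$ with $f_x=12$. We claim that $G_Y+G_Z+G_W\geq h$. The link of such an $x$ is a hexagonal bipyramid, with poles $p,p'$ say. Take either colour $I$ of its equator, and let $u_i$ be the second of the three equatorial vertices of that colour in the order on $I$. Let $s$ be the equatorial vertex between $u_i$ and the third one. The edge $xs$ lies in the links of only these two vertices of colour $I$, so it is not in $O_i$. The edges $xp$ and $xp'$ are in $O_i$, because of the first vertex. Hence $pxp'$ is a corner of a face $F$ in~\eqref{eq:g}.

A face with $j\geq1$ such corners has length at least $4$, because $p$ and $p'$ have the same colour. It also has length at least $2j$, because no edge lies within $X$. So $\ell_F-3\geq j/2$. Each $x$ provides two corners, one for each colour of its equator, and the claim follows.

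Using $V\leq T$, inequality~\eqref{eq:sweep} for $X$ and its sum over $Y,Z,W$ give
$$T\leq\frac N4+\frac{V_X}2+3\qquad\text{and}\qquad T\leq\frac{3N}{10}-\frac{V_X}5+\frac{18}5-\frac h5 .$$
Their combination with weights $3/4$ and $1/4$ is the first assertion.

For the second, order all vertices uniformly at random. Join each vertex to every component of the subgraph of its link induced by the earlier vertices. This is again a generating set. Burton, Datta, Singh and Spreer~\cite[Theorem~1.1]{BDSS} proved that in a triangulated $2$-sphere with $m$ vertices
$$\sum_U\binom m{|U|}^{-1}\big(k(U)-1\big)\leq\frac{(m-8)(m+1)}{20},$$
where $U$ ranges over all sets of vertices and $k(U)$ is the number of components induced by $U$. So a vertex with $m$ neighbours contributes at most $1+(m-8)/20$ edges in expectation. Summing gives $T-1\leq 3V/5+(N+V)/10$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
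Since $V,T=O(N)$, we may fix $V$ and $T$. If $V\geq N/100$, then $N\leq400n$, and Lemma~\ref{lem:encode} gives at most $C^Nn^T$ manifolds, with $T\leq w+63/20$. Otherwise we use $N\leq N+V\leq6n^2$ to get at most $C^Nn^{2T}$ manifolds, with $2T\leq2+0.214N\leq2+w$.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After adding isolated vertices and adjusting $c$, it suffices to build a complex on $X\cup Y\cup Z\cup W$ when $n=q^4$ is large and $q$ is a power of $2$.

Take $\kappa$ from Proposition~\ref{prop:weight}. Let $\kappa_0>1$ be its maximum and let $\tau_0<1$ be the value of $\tau$ on the double octahedron. Put $\zeta=10^{-6}$ and $m=\lfloor\zeta\log n/\log\kappa_0\rfloor$. Fix $0<\varepsilon\leq\zeta$ such that $\tau_0^m\leq n^{-28\varepsilon}$ for all large $n$, and let $\eta=n^{-1/28+\varepsilon}$.

We define the link of each $x\in X$ independently. Take a copy $B_x$ of $B$, with each of $Y,Z,W$ permuted uniformly at random. Give every pair of vertices from different parts $m$ independent uniform marks in $\Omega$. These define $m$ weights $\kappa^{(1)}(F),\dots,\kappa^{(m)}(F)$ for every triple $F$. Given these data, keep each tetrahedron $\{x\}\cup F$ with $F\in B_x$ independently, with probability
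$$\eta\prod_{j=1}^m\kappa^{(j)}(F)\leq\eta n^{\zeta}\leq1 .$$
Call the resulting complex $G$. As $\kappa$ has mean $1$, its expected number of tetrahedra is $\eta n|B|=(1-o(1))n^{26/7+\varepsilon}$.

Let $S$ be a coloured sphere with $f$ faces and with vertices in $Y\cup Z\cup W$. We claim that
\begin{equation}\label{eq:link}
\mathbf{Pr}(S\subseteq\lk_Gx)\leq C^fn^{-\omega(f)-\varepsilon f}.
\end{equation}
Theorem~\ref{thm:planar} and the inequality $n(n-1)\cdots(n-j+1)\geq(n/e)^j$ bound this probability by
$$C^f\,n^{-\frac{2f}7+\varepsilon f+\frac5{216}(f-14)^+}\,\tau(S)^m .$$
We go through the cases of Remark~\ref{rem:small}. If $f=8$, the probability is zero. If $f=14$, then $\omega(f)=2f/7$ and $\tau(S)^m\leq n^{-2\varepsilon f}$, as required. In the other cases we use $\tau(S)^m\leq n^{\zeta f}$ and
$$\frac{2f}7-\omega(f)-\frac5{216}(f-14)^+=
\begin{cases}1/280&\text{if }f=12,\\ (f-14)/15120&\text{if }f\geq16.\end{cases}$$
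This is at least $f/120960$, which exceeds $(\zeta+2\varepsilon)f$. So~\eqref{eq:link} holds.

By independence, a manifold $M$ with $N$ tetrahedra lies in $G$ with probability at most $C^Nn^{-\omega(M)-\varepsilon N}$. For given $N$ there are $O(N)$ values of $\omega(M)$. By Proposition~\ref{prop:count}, the expected number of manifolds in $G$ is at most
$$n^{63/20}\sum_{N\geq1}(Cn^{-\varepsilon})^N=o(n^{26/7}).$$
Delete one tetrahedron from each. For some outcome, $(1-o(1))n^{26/7+\varepsilon}$ tetrahedra remain. The remaining complex contains no connected closed $3$-manifold, and hence no closed $3$-manifold.
\end{proof}

\section{Remaining proofs}\label{sec:remaining}

\begin{proof}[Proof of Lemma~\ref{lem:apex}]
View $K$ as a $3$-dimensional space over $\F_q$, so that $Q$ is a quadratic map, and put $u\times v=Q(u+v)+Q(u)+Q(v)$. The following facts are checked by writing out conjugates. The trilinear form $\Tr(u(v\times w))$ is alternating, $u\times v=0$ only if $u$ and $v$ are linearly dependent, $\Tr(1)=1$, and
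$$Q(Q(t))=\Nm(t)t,\qquad \Nm(s+\alpha)=\Nm(s)+\Tr(\alpha Q(s))+\Tr(sQ(\alpha))+\Nm(\alpha).$$

{\it Paths with apexes in $Y$.} By~\eqref{eq:B}, each edge confines the apex to an affine hyperplane of $K\times\F_q$. Two adjacent edges give different hyperplanes: if their values of $t$ agree, then their constant terms differ.

\smallskip
{\it Paths with apexes in $Z$ or $W$.} Let $\delta=1$ for $Z$ and $\delta=0$ for $W$. An apex of an edge $yv$, with $y\in Y$, has the form
$$\big(v_0+Q(t),\ y_1+v_1+\Tr(\beta t)+\delta\Nm(t)\big),\qquad \beta=y_0+v_0,\quad t\in K .$$
So there are at most $q^3$ of them. A second edge $y'v$ confines $t$ to an affine plane. We show that a second edge $yv'$ leaves at most $10q$ values of $t$ in every affine plane $\Pi$. This proves the remaining assertions on paths.

Let $\alpha=v_0+v_0'$ and $\beta'=y_0+v'_0=\beta+\alpha$. If there is an apex, then $\alpha\neq0$ because $v\neq v'$, and $\beta'\neq0$ by genericity. The parameter $t'$ of the apex for the edge $yv'$ satisfies
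$$Q(t')=Q(t)+\alpha,\qquad \ell+\Tr(\beta't')+\delta\big(\Nm(t)+\Nm(t')\big)=0,$$
where $\ell=\Tr(\beta t)+c$ and $c=v_1+v_1'$. From the first equation,
$$\Nm(t')^2=\Nm(t)^2+D,\qquad \Nm(t')\Tr(\beta't')=\Nm(t)\Tr(\beta't)+E,$$
where
$$D=\Nm(t)\Tr(\alpha t)+\Tr Q(\alpha t)+\Nm(\alpha),\qquad E=\Tr\big(\beta'(Q(t)\times\alpha+Q(\alpha))\big).$$
Multiplying the second equation by $\Nm(t')$ and squaring, we find that $t$ is a zero of
$$R=\Nm(t)^2\big((\Tr(\alpha t)+c)^2+\delta D\big)+D(\ell^2+\delta D)+E^2 .$$
This polynomial has degree at most $10$, so it suffices to prove that its restriction to $\Pi$ is not the zero polynomial.

On $\Pi$, the norm has degree $3$ and $E$ has degree at most $2$. The degree $e$ of $D$ is $4$ if $\Tr(\alpha t)$ is not constant, and $3$ if it is a nonzero constant. If $\Tr(\alpha t)$ vanishes on $\Pi$, then $e=2$ and $D$ has a mixed term, because the polar form of $\Tr Q$ on the trace-zero plane is the nonzero form $\Tr(ss')$.

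If $\delta=1$, the first term of $R$ has degree $6+e$ and dominates the others. If $\delta=0$, it also dominates, unless $\Tr(\alpha t)=c$ on $\Pi$. In this last case $R=D\ell^2+E^2$ and $D$ is not a square, so $R=0$ would force $\ell=E=0$ on $\Pi$. But if $\ell=0$ on $\Pi$, then $\beta\in\F_q\alpha$, so $\beta'=\mu\alpha$ with $\mu\in\F_q^*$. This gives $E=\mu\Nm(\alpha)\neq0$.

\smallskip
{\it Cycles.} For completeness we give the argument of~\cite{Menezes} in our coordinates. Suppose that $y,y',z,z',w,w'$ span an octahedron, and let $t_1,\dots,t_4$ be the parameters of $zw,z'w,zw',z'w'$. Then $u=t_1+t_2$ and $v=t_1+t_3$ are nonzero. The $t_i$ are coplanar because $y\neq y'$, so $u$, $v$ and $s=\sum t_i$ are linearly dependent. We have
$$0=\sum Q(t_i)=u\times v+(t_1+u+v)\times s+Q(s).$$
Multiplying by $s$ and taking the trace gives $\Nm(s)=0$. Hence $s=0$ and $v=\mu u$ with $\mu\in\F_q^*$. The four equations~\eqref{eq:B} for $y$ now add up to
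$$0=\Tr\big((z_0+z_0')v\big)=\mu\Tr\big((t_1\times u+Q(u))u\big)=\mu\Nm(u),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Let $p$ be a large prime, let $d=p-1$, and let $\Gamma$ be the affine group of $\F_p$. Choose vectors $\xi_\gamma\in\mathbb R^d$, for $\gamma\in\F_p$, with $\langle\xi_\gamma,\xi_{\gamma'}\rangle=p\mathbf 1_{\gamma=\gamma'}-1$. A uniformly chosen one has mean zero and identity covariance. The group $\Gamma$ permutes these vectors through an absolutely irreducible orthogonal representation $\rho$. Its other irreducible representations are $d$ linear characters.

Order the three colours cyclically. The mark of an edge $uv$ consists of an element $g_{uv}\in\Gamma$ and two of the vectors $\xi_\gamma$: a vector $\xi_{uv}$ attached to $u$, and a vector $\xi_{vu}$ attached to $v$. For a face with vertices $1,2,3$ in cyclic order, set
\begin{align*}
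\kappa=1&-\frac1{4d}\sum_i\langle\xi_{i,i+1},\xi_{i,i+2}\rangle
+d^{-1/6}\sum_i\langle\xi_{i,i+2},\rho(g_{i,i+1})\xi_{i+1,i+2}\rangle\\
&+d^{-1/2}\big(|\Gamma|\mathbf 1_{g_{12}g_{23}g_{31}=1}-1\big).
\end{align*}
This has mean $1$. All the inner products lie in $\{-1,d\}$, so $\kappa\geq\frac14-o(1)$ as $p\to\infty$.

The last bracket equals $d\operatorname{tr}\rho(g_{12}g_{23}g_{31})$ plus the sum of the nontrivial linear characters. Apart from those characters, each term of $\kappa$ \emph{selects} a set of vertices of the face: in order, the empty set, $\{i\}$, $\{i,i+1\}$ and $\{1,2,3\}$. Consider a term as a function of the mark of one edge $uv$. It is constant if it selects neither end, linear in $\xi_{uv}$ if it selects only $u$, and linear in $\rho(g_{uv})$ if it selects both. These spaces of functions are orthogonal to each other and to the nontrivial linear characters.

Now expand the product that defines $\tau(S)$. In a nonzero contribution, if one face uses a linear character then every face does, and one of these characters determines the others. Such contributions total $O(d^{1-f/2})$. In any other nonzero contribution, adjacent faces agree on their common vertices, so the selections come from a single set $U$ of vertices of $S$.

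Let $f_j$ be the number of faces with exactly $j$ vertices in $U$. We use $\mathbf E\rho_{ab}\rho_{a'b'}=\mathbf 1_{a=a'}\mathbf 1_{b=b'}/d$. Each of the $(f_2+3f_3)/2$ edges within $U$ gives a factor $1/d$, and each vertex of $U$ gives one free index, hence a factor $d$. The faces give the factor $(-1/4d)^{f_1}d^{-f_2/6+f_3/2}$. Since $\sum_{u\in U}d_u=f_1+2f_2+3f_3$, we obtain
$$\tau(S)=O(d^{1-f/2})+\sum_U\Big(-\frac14\Big)^{f_1}d^{-\nu(U)/3},\qquad \nu(U)=2f_1+\sum_{u\in U}(d_u-3).$$

The double octahedron consists of two discs with common boundary $s_1s_2s_3$. Each disc has three inner vertices $a_1,a_2,a_3$ of degree $4$, where $a_i$ has the colour of $s_i$. If $U$ contains $j$ boundary vertices, then $\nu(U)=3j+\nu'+\nu''$. Here each disc contributes its number of inner vertices in $U$ plus twice its share of $f_1$. We bound the contribution $\nu'$ of one disc.
\begin{itemize}
\item If $j=0$, then $\nu'=0,9,10,9$ when $U$ contains $0,1,2,3$ inner vertices respectively.
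\item If $j=1$, say $s_1\in U$, then $\nu'\geq4$. Indeed, for $i=2,3$, either $a_i\in U$ or the face formed by $a_i$ and a boundary edge counts in $f_1$. Moreover, if for instance $a_2\in U$, then one of $a_1s_2s_3$ and $a_1a_2s_3$ also counts in $f_1$.
\item If $j=2$, say $s_1,s_2\in U$, then the same alternative for $i=1,2$ gives $\nu'\geq2$.
\item If $j=3$, then either $U$ contains an inner vertex or $a_1a_2s_3$ counts in $f_1$, so $\nu'\geq1$.
\end{itemize}
Thus $\nu(U)\geq9$ for every nonempty $U$. Equality holds only for the six single inner vertices, which have $f_1=4$, and the two inner triangles, which have $f_1=3$. Therefore
$$\tau(S)=1+\Big(\frac6{4^4}-\frac2{4^3}+o(1)\Big)d^{-3}=1-\frac{1+o(1)}{128\,d^{3}},$$
which is less than $1$ for $p$ large enough.
\end{proof}

\end{document}
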